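\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\nabla}
\newcommand{\pt}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\hr}{\hookrightarrow}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\fB}{\widehat{\dot B}{}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title[Navier--Stokes--Korteweg equations with zero sound speed]{Analyticity and asymptotic behavior for the Navier--Stokes--Korteweg equations with zero sound speed: form-bounded data and sharp thresholds}
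\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the compressible Navier--Stokes--Korteweg system in $\R^d$, $d\ge3$, near a constant state at which the sound speed vanishes. We construct global, spatially analytic solutions for small data in $L^\infty\times BMO^{-1}$ that satisfy a form-boundedness condition. The density may be discontinuous, and no relation between viscosity and capillarity is imposed. The class contains the critical Besov and Fourier--Besov data with $p<d$ of Song--Xu and Kobayashi--Nakasato, as well as the endpoint $p=d$, $\sigma\le2$. If $P''(\rho_*)\neq0$, the solution map is discontinuous for all the remaining Fourier--Besov exponents. We prove decay estimates and first order asymptotics in every $L^p$, $1\le p\le\infty$. Again for $P''(\rho_*)\ne0$, we show that a nonzero total momentum produces a nonlinear self-similar profile when $d=3$, and that diffusive decay is impossible for data of nonzero mass when $d\le2$.
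\end{abstract}

\maketitle

\section{Introduction}

\subsection{Compressible Navier--Stokes--Korteweg system}
The density $\rho$ and the momentum $m=\rho u$ of a viscous capillary fluid in $\R^d$ obey
\begin{equation}\label{NSK}
\left\{\begin{aligned}
&\pt_t\rho+\dv m=0,\\
&\pt_tm+\dv(\rho^{-1}m\otimes m)+\N P(\rho)=\dv\big(\mathcal T(\rho,u)+\mathcal K(\rho)\big),\\
&(\rho,m)|_{t=0}=(\rho_0,m_0).
\end{aligned}\right.
\end{equation}
With $D(u)$ the symmetric part of $\N u$, the stress tensors are (see \cite{DS})
\begin{align*}
\mathcal T&=2\mu(\rho)D(u)+\lambda(\rho)\dv u\,\Id,\\
\mathcal K&=\Big(\rho\dv(\kappa(\rho)\N\rho)+\tfrac12\big(\kappa(\rho)-\rho\kappa'(\rho)\big)|\N\rho|^2\Big)\Id-\kappa(\rho)\N\rho\otimes\N\rho .
\end{align*}
We normalize the reference density to $\rho_*=1$. Our standing assumption is that $P,\mu,\lambda,\kappa$ are real analytic near $1$ and
\[
P'(1)=0,\qquad \mu_*>0,\qquad \nu_*:=\lambda_*+2\mu_*>0,\qquad \kappa_*>0,
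\]
where a star denotes the value at $\rho=1$. We put $c_P:=P''(1)/2$.

Let $a=\rho-1$, $U=(a,m)$ and $V=(\N a,m)$. Then \eqref{NSK} becomes
\begin{equation}\label{pert}
\left\{\begin{aligned}
&\pt_ta+\dv m=0,\\
&\pt_tm-\mathcal Lm-\kappa_*\N\Delta a=\dv\Big(F+\sum_{\ell=1}^d\pt_\ell H_\ell\Big),\\
&(a,m)|_{t=0}=U_0=(a_0,m_0),
\end{aligned}\right.
\end{equation}
where $\mathcal L=\mu_*\Delta+(\nu_*-\mu_*)\N\dv$ and
\begin{equation}\label{F}
\begin{aligned}
F={}&-\big(P(\rho)-P(1)\big)\Id-\frac{m\otimes m}{\rho}-\kappa\N a\otimes\N a-\frac{(\rho\kappa)'}2(\N a\cdot\N a)\Id\\
&-\frac{\mu'}\rho(\N a\otimes m+m\otimes\N a)-\frac{\lambda'}\rho(m\cdot\N a)\Id .
\end{aligned}
\end{equation}
The matrices $H=(H_1,\dots,H_d)$ are read off from
\[
\sum_\ell\pt_\ell H_\ell=2D\Big(\big(\tfrac\mu\rho-\mu_*\big)m\Big)+\dv\Big(\big(\tfrac\lambda\rho-\lambda_*\big)m+(\rho\kappa-\kappa_*)\N a\Big)\Id .
\]
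We write $\cN(U)=(F,H)$. Thus
\begin{equation}\label{struct}
F=q(a)[(a,V),(a,V)],\qquad H=a\,h(a)V,\qquad |F+c_Pa^2\Id|\les|V|^2+|a|^3
\end{equation}
for small $|a|$, with a bilinear map $q(a)$ and a linear map $h(a)$ that are holomorphic near $a=0$.

\subsection{Known results}
For $P'(\rho_*)>0$, global solutions in critical Besov spaces go back to Danchin--Desjardins \cite{DD}, and their analyticity to Charve--Danchin--Xu \cite{CDX}. Haspot \cite{Ha} obtained local solutions for data in $L^\infty\times bmo^{-1}$, in the spirit of Koch--Tataru \cite{KT}. He takes $\mu(\rho)=\mu_*\rho$, $\lambda=0$ and $\kappa(\rho)=\kappa_*/\rho$ with $\kappa_*\le\mu_*^2$, a choice that makes the system semilinear. His global result requires $P'(\rho_*)>0$ and $L^2$-based spaces. For specially related coefficients there is also a recent theory of large smooth solutions; see \cite{HMZ,HLZ}.

When $P'(\rho_*)=0$, the pressure provides no restoring force at the linear level, and a condition on the low frequencies is used to control the term $c_P\N a^2$. Global existence and decay for $d\ge3$ were proved by Chikami--Kobayashi \cite{CK} in critical $L^2$-Besov spaces and by Kobayashi--Tsuda \cite{KTs} in Sobolev spaces. Kobayashi--Murata \cite{KM} treated a maximal regularity class for $3\le d\le7$. Song--Xu \cite{SX,SX2} obtained analyticity and decay in critical $L^p$-Besov spaces, assuming $p<d$ and $\nu_*^2\ge4\kappa_*$.

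The work closest to ours is that of Kobayashi--Nakasato \cite{KN}. For constant $\mu,\lambda,\kappa$ and either sign of $\nu_*^2-4\kappa_*$, they construct global analytic solutions when
\begin{equation}\label{Xps}
\|U_0\|_{\cX_{p,\sigma}}:=\|a_0\|_{\fB^{d/p-2}_{p,\sigma}\cap\fB^{d/p}_{p,1}}+\|m_0\|_{\fB^{d/p-3}_{p,\sigma}\cap\fB^{d/p-1}_{p,1}}
\end{equation}
is small, with $d\ge3$ and $1\le p<d$. If moreover $p\le2$, $\sigma=1$ and $m_0$ is a gradient, they prove decay estimates and, for $p>1$, a first order expansion in $\wh L^p$.

In the present paper the Besov-type conditions are replaced by a single larger class. We then determine the exact admissible range of $(p,\sigma)$, and we examine what happens without the restrictions on $d$ and on the form of $m_0$.

\subsection{Function spaces}
Let $\dot\Delta_j$ be the Littlewood--Paley blocks and $\|f\|_{\wh L^p}=\|\wh f\|_{L^{p'}}$. The Fourier--Besov space $\fB^s_{p,\sigma}$ consists of the $f\in\mathcal S'$ with $\wh f\in L^1_{loc}$ for which $\|(2^{sj}\|\dot\Delta_jf\|_{\wh L^p})_j\|_{\ell^\sigma}$ is finite. For the Besov spaces $\dot B^s_{p,\sigma}$ see \cite{BCD}. We set $\|f\|_{BMO^{-1}}=\inf\{\|b\|_{BMO}:f=\dv b\}$.

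\begin{dfn}[Multipliers and form-bounded distributions]
Let $d\ge3$. The spaces $\cM\subset L^2_{loc}$ and $\cB\subset\mathcal D'$ are defined by the norms
\[
\|f\|_{\cM}=\sup_\varphi\|f\varphi\|_{L^2},\qquad \|f\|_{\cB}=\sup_\varphi|\langle f,\varphi^2\rangle|,
\]
where $\varphi$ ranges over the real functions in $C_c^\infty(\R^d)$ with $\|\N\varphi\|_{L^2}\le1$.
\end{dfn}

\begin{dfn}[The data space]
$\cE$ is the space of real pairs $U_0=(a_0,m_0)$ such that $\dv m_0=\Delta\phi_0$ for some $\phi_0\in\cB$ and
\[
\|U_0\|_{\cE}:=\|a_0\|_{L^\infty}+\|m_0\|_{BMO^{-1}}+\|(a_0,\phi_0,\N a_0,m_0)\|_{\cB}<\infty .
\]
\end{dfn}

The potential $\phi_0$ is unique, because $\cB$ contains no nonzero polynomial by Lemma \ref{lem:kernel}.

For a function $f(t,x)$ on $(0,\infty)\times\R^d$ let $f^{[r]}(x)=\|f(\cdot,x)\|_{L^r(0,\infty)}$, and put
\begin{gather*}
\|f\|_{\cM L^2}=\|f^{[2]}\|_{\cM},\qquad \|f\|_{\cB L^1}=\|f^{[1]}\|_{\cB},\\
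\|f\|_{\cC^r}=\sup_{x\in\R^d,\,R>0}\Big(R^{-d}\int_0^{R^2}\!\!\int_{B(x,R)}|f|^r\,dy\,dt\Big)^{1/r}.
\end{gather*}
For a function of $x$ alone, $[f]$ is the H\"older seminorm of order $1/2$, and $|f|_t=\|f\|_{L^\infty}+t^{1/4}[f]$.

\begin{dfn}[The spaces $X$ and $Y$]
$X$ is the Banach space of complex-valued $U=(a,m)$, with $a$ and $V=(\N a,m)$ continuous on $(0,\infty)\times\R^d$, normed by
\[
\|U\|_X=\sup_{t>0}\Big((1+t)|a(t)|_t+\sqrt{t(1+t)}\,|V(t)|_t\Big)+\|V\|_{\cC^2}+\|(a,V)\|_{\cM L^2}.
\]
For measurable pairs $(F,H)$ we set
\begin{align*}
\|(F,H)\|_Y={}&\sup_{t>0}(1+t)\big(t\|F(t)\|_{L^\infty}+\sqrt t\,|H(t)|_t\big)+\|F\|_{\cC^1}+\|H\|_{\cC^2}\\
&+\|(F,H)\|_{\cB L^1}+\|H\|_{\cM L^2}.
\end{align*}
\end{dfn}

\section{Main results}

Let $G(t)=(G^{ij}(t))$ be the Green matrix of the linear part of \eqref{pert}. It is given, together with a scalar kernel $G^0(t)$, in \eqref{green}. We write $U_L=(a_L,m_L)=G(t)*U_0$. A \emph{mild solution} is a solution of
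\begin{equation}\label{mild}
U(t)=U_L(t)+\int_0^tG(t-\tau)*\Big(0,\dv\big(F+\textstyle\sum_\ell\pt_\ell H_\ell\big)\Big)(\tau)\,d\tau,\quad (F,H)=\cN(U).
\end{equation}

\subsection{Main result I: Global existence, analyticity and time decay}

\begin{thm}[Global existence and analyticity]\label{thm:GWP}
Let $d\ge3$. There are $\ve_0,r,C>0$ with the following property. If $\ve:=\|U_0\|_{\cE}\le\ve_0$, then \eqref{pert} has a unique mild solution with $\|U\|_X\le r$. It satisfies $\|U\|_X\le C\ve$, is smooth for $t>0$, and tends to $U_0$ in $\mathcal S'$ as $t\to0$. The map $U_0\mapsto U$ is Lipschitz from this ball of $\cE$ to $X$.

For each $t>0$, $U(t)$ extends holomorphically to $\{x+iy:|y|<\sqrt t\}$, and for every multi-index $\beta$,
\begin{equation}\label{anal}
(1+t)\|\pt^\beta a(t)\|_{L^\infty}+\sqrt{t(1+t)}\,\|\pt^\beta m(t)\|_{L^\infty}\le C^{|\beta|+1}\beta!\,t^{-|\beta|/2}\ve .
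\end{equation}
\end{thm}

\begin{thm}[Decay estimates]\label{thm:decay}
In Theorem \ref{thm:GWP}, assume also that
\[
D_0:=\|(a_0,\phi_0,\N a_0,m_0)\|_{\dot H^{-1}}<\infty ,
\]
with no smallness condition on $D_0$. Then $(a,V)\in L^2((0,\infty)\times\R^d)$. For $t\ge1$, $1\le p\le\infty$ and all $\beta$,
\begin{gather}
\|\pt^\beta(a-a_L)(t)\|_{L^p}+\sqrt t\,\|\pt^\beta(m-m_L)(t)\|_{L^p}\le C_\beta D_0^2\,t^{-\frac d2(1-\frac1p)-\frac{|\beta|}2},\label{dec1}\\
|(\wh a-\wh a_L)(t,\xi)|+|\xi|^{-1}|(\wh m-\wh m_L)(t,\xi)|\le CD_0^2\,e^{-c\sqrt t|\xi|}.\label{dec2}
\end{gather}
The quantity $D_0$ is finite whenever
\begin{equation}\label{L1}
m_0=\dv\wt m_0\ \text{ for a matrix field }\wt m_0,\qquad (a_0,\wt m_0)\in L^1\cap L^2 .
\end{equation}
In that case \eqref{dec1} and \eqref{dec2} hold for $(a,m)$ itself, with $D_0^2+\|(a_0,\wt m_0)\|_{L^1}$ in place of $D_0^2$.
\end{thm}

\noindent{\bf Comments on Theorems \ref{thm:GWP} and \ref{thm:decay}.}
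\begin{enumerate}
\item (\emph{The class of data}) By Lemma \ref{lem:emb}, $\cX_{p,\sigma}\hr\cE$ if
\begin{equation}\label{range}
1\le p<d,\ 1\le\sigma\le\infty,\qquad\text{or}\qquad p=d,\ 1\le\sigma\le2,
\end{equation}
and the same is true of the Besov analogue of $\cX_{p,\sigma}$. Theorem \ref{thm:GWP} therefore covers the small data of \cite{KN}, those of \cite{SX} without the condition $\nu_*^2\ge4\kappa_*$, and the endpoint $p=d$. It also covers sharp interfaces: $(\mathbf 1_\Omega,0)\in\cE$ for every set $\Omega$ of finite measure. For the data of \cite{KN} the two solutions coincide, as limits of the same Picard iterates. Our estimates are in $X$; we do not claim that the Fourier--Besov norms are propagated when $p=d$.

\item (\emph{Decay}) The data in \cite[Theorem 2.2]{KN} satisfy $(a_0,\phi_0)\in\dot B^{-d/2}_{2,\infty}\cap\dot B^{d/2}_{2,1}$, so $D_0<\infty$. The rates stated there follow from \eqref{dec2} and the linear estimates. Estimate \eqref{dec1} includes $1\le p<2$, where $L^p$ is not controlled by $\wh L^p$.

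\item (\emph{Method}) The Carleson norms, and their control by an energy inequality, come from \cite{KT}. Their use for quasilinear systems follows Koch--Lamm \cite{KL}. Analyticity is obtained by a version of Angenent's parameter trick \cite{An}, as in \cite{KL}. Multiplier spaces have been used for the incompressible equations in \cite{LR,PP}. Our main point is that, if the time norm is taken first, the effect of the pressure is dominated pointwise by a Riesz potential; see \eqref{key}. The trace inequalities of Maz'ya--Verbitsky \cite{MV1,MV2} then apply.
\end{enumerate}

\subsection{Main result II: Asymptotic behavior}
For $M\in\R$ and a constant matrix $S$, let
\[
U_{M,S}(t)=G(t)*\big(M\delta_0,\dv(S\delta_0)\big),
\]
where $\delta_0$ is the Dirac mass. The next result extends \cite[Theorem 2.3]{KN}, an expansion of the type found by Fujigaki--Miyakawa \cite{FM}.

\begin{thm}[First order asymptotics]\label{thm:asym}
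Under the assumptions of Theorem \ref{thm:decay}, the integral $\Sigma=\int_0^\infty\!\int_{\R^d}F\,dx\,dt$ converges absolutely. Put $(r_a,r_m)=U-U_L-U_{0,\Sigma}$. Then, for $1\le p\le\infty$, all $\beta$ and all $s>-d/p'$,
\begin{gather*}
\lim_{t\to\infty}t^{\frac d{2p'}+\frac{|\beta|}2}\Big(\|\pt^\beta r_a(t)\|_{L^p}+\sqrt t\,\|\pt^\beta r_m(t)\|_{L^p}\Big)=0,\\
\lim_{t\to\infty}t^{\frac d{2p'}+\frac s2}\Big(\|r_a(t)\|_{\fB^s_{p,1}}+\|r_m(t)\|_{\fB^{s-1}_{p,1}}\Big)=0 .
\end{gather*}
If \eqref{L1} holds, the same is true for $(r_a,r_m)=U-U_{M,S}$, where $M=\int a_0\,dx$ and $S=\Sigma+\int\wt m_0\,dx$.
\end{thm}

Condition \eqref{L1} forces an integrable $m_0$ to have mean zero. Without it, both the rate and the nature of the profile change in dimension three. Set $\|A\|_*=\sup_{t>0}t\|A(t)\|_{L^\infty}+\|A\|_{\cM L^2}$.

\begin{thm}[Nonlinear profile]\label{thm:self}
In Theorem \ref{thm:GWP}, let $d=3$, $a_0\in L^1$, $m_0\in L^1\cap\dot H^{-1}$, and $b=\int m_0\,dx$. The equation
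\begin{equation}\label{limit}
A(t)=G^{12}(t)b-c_P\int_0^tG^0(t-\tau)*A(\tau)^2\,d\tau
\end{equation}
has a unique solution with $\|A\|_*\le C\ve_0$. It has the form $A(t,x)=t^{-1}A(1,x/\sqrt t)$, and
\[
\lim_{t\to\infty}t\,\|a(t)-A(t)\|_{L^\infty}=0 .
\]
The profile solves $\pt_t^2A-\nu_*\Delta\pt_tA+\kappa_*\Delta^2A=c_P\Delta(A^2)$. If $b\ne0$, then $A\ne0$. If also $c_P\neq0$, then $A$ does not solve the linearization of this equation.
\end{thm}

\subsection{Main result III: Optimality}

\begin{thm}[Optimality of the exponents]\label{thm:ill}
Let $d\ge3$ and $c_P\ne0$. Let $1\le p,\sigma\le\infty$ violate \eqref{range}. There are $c>0$, times $t_n$ and Schwartz data $U_{0,n}$ with $\|U_{0,n}\|_{\cE}\le\ve_0$ such that the solutions of Theorem \ref{thm:GWP} satisfy
\[
\|U_{0,n}\|_{\cX_{p,\sigma}}\to0,\qquad t_n\|a_n(t_n)\|_{L^\infty}\ge c,\qquad\|a_n(t_n)\|_{\fB^{d/p-2}_{p,\sigma}}\ge c .
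\]
\end{thm}

Hence, when $c_P\neq0$, the small data estimate $(1+t)\|a(t)\|_{L^\infty}\les\|U_0\|_{\cX_{p,\sigma}}$ holds if and only if \eqref{range} does. Outside that range these solutions also violate the a priori bound of \cite[Theorem 2.1]{KN}.

\begin{thm}[Optimality of the dimension]\label{thm:low}
Let $d\in\{1,2\}$, $c_P\ne0$, $m_0=\dv\wt m_0$ and $(a_0,\wt m_0)\in L^1$. Let $U\in C([0,\infty);\mathcal D')$ be a distributional solution of \eqref{pert} whose density takes values in a compact subset of $(0,\infty)$ on which the coefficients are smooth. Suppose that $a\in L^2((0,t)\times\R^d)$ for all $t<\infty$, that $V\in L^2((0,\infty)\times\R^d)$, and that
\[
\|a(t)\|_{L^\infty}\to0,\qquad\|V(t)\|_{L^1}=O(t^{-1/2})\qquad(t\to\infty).
\]
Then $\int a_0\,dx=0$.
\end{thm}

For $d\ge3$, small data satisfying \eqref{L1} yield all these properties, whatever their mass. So the decay theory cannot extend to $d\le2$, even for small smooth data. Neither Theorem \ref{thm:ill} nor Theorem \ref{thm:low} asserts blow-up, and we do not study optimality when $c_P=0$.

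Sections \ref{sec:pre} and \ref{sec:lin} contain the tools and the linear estimates. Theorems \ref{thm:GWP} and \ref{thm:decay} are proved in Sections \ref{sec:GWP} and \ref{sec:dec}. Section \ref{sec:asym} treats the asymptotic behavior and Section \ref{sec:opt} the optimality. Two auxiliary lemmas are proved in the Appendix.

\medskip
\noindent{\bf Notation.} We write $Q_t=(0,t)\times\R^d$, $K_t(x)=t^{-d/2}K(x/\sqrt t)$ and $I_1=(-\Delta)^{-1/2}$, which is convolution with $c_d|x|^{1-d}$. The function $\chi\in C_c^\infty(B(0,2))$ equals $1$ on $B(0,1)$. Implicit constants depend on $d$ and the coefficients, and in arguments about limits as $t\to\infty$ also on the solution. The number $\ve_0$ will be decreased finitely many times.

\section{Preliminaries}\label{sec:pre}

\subsection{Trace inequalities}
The norm of $\cM$ is translation invariant and monotone in $|f|$. The norm of $\cB$ is monotone on nonnegative functions. From the Cauchy--Schwarz inequality, Minkowski's inequality and the test function $\chi((\cdot-x)/R)$, we get
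\begin{gather}
\|fg\|_{\cB L^1}\le\|f\|_{\cM L^2}\|g\|_{\cM L^2},\qquad \|k*f\|_{\cM}\le\|k\|_{L^1}\|f\|_{\cM},\label{CS}\\
\int_{B(x,R)}|f|^2\les R^{d-2}\|f\|_{\cM}^2,\qquad\int_0^\infty\!\!\int_{B(x,R)}|f|\les R^{d-2}\|f\|_{\cB L^1}.\label{morrey}
\end{gather}
Since $C_c^\infty$ is dense in $\dot H^1$, we have $\|fI_1h\|_{L^2}\les\|f\|_{\cM}\|h\|_{L^2}$. By duality,
\begin{equation}\label{dual}
\|I_1(fg)\|_{L^2}\les\|f\|_{\cM}\|g\|_{L^2}.
\end{equation}

We use three results of Maz'ya and Verbitsky.

\begin{lem}[\cite{MV1,MV2}]\label{lem:MV}
Let $d\ge3$.
\begin{enumerate}
\item[(i)] $f\in\cB$ if and only if $f=\dv b$ with $b\in\cM$, and $\|f\|_{\cB}\simeq\inf\|b\|_{\cM}$.
\item[(ii)] If $f\ge0$, then $\|I_1f\|_{\cM}\les\|f\|_{\cB}$.
\item[(iii)] Suppose that $\int|g|^2w\le C_w\int|f|^2w$ for every Muckenhoupt weight $w\in A_1$, with $C_w$ bounded in terms of the $A_1$ constant of $w$. Then $\|g\|_{\cM}\les\|f\|_{\cM}$.
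\end{enumerate}
\end{lem}

Part (i) is the main theorem of \cite{MV2}. Parts (ii) and (iii) are from \cite[Sections 2 and 3]{MV1}; see also \cite{MV2}. They are stated there with the equivalent norm $\sup_E(\int_E|f|^2/\operatorname{cap}E)^{1/2}$ on $\cM$.

\subsection{Kernel estimates and embeddings}

\begin{lem}\label{lem:kernel}
Uniformly for $K$ in a bounded subset of $\mathcal S$,
\begin{align*}
\sup_{t>0}\sqrt t\,|K_t*f|_t+\|K_t*f\|_{\cC^2}&\les\|f\|_{BMO^{-1}},\\
\sup_{t>0}t\,|K_t*f|_t+\|K_t*f\|_{\cM L^2}&\les\|f\|_{\cB}.
\end{align*}
\end{lem}

\begin{lem}\label{lem:emb}
Under \eqref{range}, $\cX_{p,\sigma}\hr\cE$. This remains true if $\fB$ is replaced by $\dot B$ in \eqref{Xps}.
\end{lem}

The proofs are in the Appendix. We shall also use
\[
|fg|_t\le|f|_t|g|_t,\qquad |f|_t\les\|f\|_{L^\infty}+\sqrt t\,\|\N f\|_{L^\infty}.
\]
Let $\cG$ be the class of scalar or matrix kernels $K$ such that $|\pt^\beta\wh K(\xi)|\le C_\beta e^{-c|\xi|^2}$ for some $c>0$ and all $\beta$. Such a $K$ is entire, and $\{K(\cdot+\zeta):\zeta\in\C^d,\ |\zeta|\le2\}$ is bounded in $\mathcal S$.

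\section{Linear analysis}\label{sec:lin}

\subsection{The Green matrix and a triangular system}
Let $\alpha_\pm=\frac12(\nu_*\pm\sqrt{\nu_*^2-4\kappa_*})$. These numbers may be complex. They have sum $\nu_*$, product $\kappa_*$ and positive real parts. Let $g$ solve
\[
g''+\nu_*g'+\kappa_*g=0,\qquad g(0)=0,\quad g'(0)=1 .
\]
It is entire, and all its derivatives decay exponentially on $[0,\infty)$. Solving the linear system in Fourier variables gives the following multipliers, where $s=t|\xi|^2$:
\begin{equation}\label{green}
\begin{gathered}
G^{11}:\ g'(s)+\nu_*g(s),\qquad G^{12}:\ -\frac{g(s)}{|\xi|^2}\,i\,{}^t\xi,\qquad G^0:\ g(s),\\
G^{21}:\ -\kappa_*g(s)\,i\xi,\qquad G^{22}:\ e^{-\mu_*s}\Id+\big(g'(s)-e^{-\mu_*s}\big)\frac{\xi\otimes\xi}{|\xi|^2}.
\end{gathered}
\end{equation}
The functions $g(s)/s$ and $(g'(s)-e^{-\mu_*s})/s$ are entire. Hence $G^0$, $G^{11}$, $G^{22}$, $t^{-1/2}G^{12}$ and $\N G^{12}$ all have the form $K_t$ with $K\in\cG$. Note that $G^{12}*\N f=G^0*f$. With $V_0=(\N a_0,m_0)$ and $V_L=(\N a_L,m_L)$,
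\begin{equation}\label{free}
a_L=G^{11}*a_0+G^{12}*m_0=G^{11}*a_0+G^0*\phi_0,\qquad V_L=K_t*V_0\quad(K\in\cG).
\end{equation}

To handle a force $\dv S$, consider $W=(Z,z,a)$, with $Z$ a matrix, solving
\begin{equation}\label{tri}
\left\{\begin{aligned}
\pt_tZ-\mu_*\Delta Z&=S,\\
\pt_tz-\alpha_-\Delta z&=(\alpha_--\mu_*)\dv\dv Z,\\
\pt_ta-\alpha_+\Delta a&=-\Delta z-\dv\dv Z .
\end{aligned}\right.
\end{equation}
Put $\Pi W=(a,m)$, where $m=\dv Z+\N\psi$ and $\psi=z-\alpha_+a$. This is the effective velocity of \cite{Ha,CDX,SX}, written at the level of potentials. The third equation says that $\pt_ta+\dv m=0$. The last two give
\[
\pt_t\psi=\nu_*\Delta\psi+\kappa_*\Delta a+(\nu_*-\mu_*)\dv\dv Z ,
\]
and therefore $\pt_tm-\mathcal Lm-\kappa_*\N\Delta a=\dv S$.

The symbol of \eqref{tri} is a triangular matrix of quadratic forms in $\xi$, with diagonal entries $-\mu_*|\xi|^2$ and $-\alpha_\pm|\xi|^2$. Its fundamental matrix is thus $\Gamma_t$ with $\Gamma\in\cG$. Identifying a matrix $S$ with $(S,0,0)$, uniqueness for the Fourier transformed equations gives
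\begin{equation}\label{ident}
G(t)*(f,\dv S)=\Pi\big(\Gamma_t*(S,\alpha_+f,f)\big),\qquad G(t)*(0,\dv S)=\Pi(\Gamma_t*S).
\end{equation}

\subsection{Estimates with a complex shift}
Fix $T>0$ and $\zeta\in\C^d$ with $|\zeta|<1$, and let $\gamma(t)=\zeta\min(t,T)/\sqrt T$. Then
\begin{equation}\label{gamma}
|\gamma(t)-\gamma(\tau)|\le\sqrt{t-\tau}\quad(0\le\tau\le t),\qquad\int_0^\infty|\gamma'|^2\,dt\le1 .
\end{equation}
Put $U_L^\zeta(t,x)=U_L(t,x+\gamma(t))$ and $\Gamma^\zeta_{t,\tau}=\Gamma_{t-\tau}(\cdot+\gamma(t)-\gamma(\tau))$. Define $\cD^\zeta(F,H)=\Pi W$, where
\begin{equation}\label{W}
W(t)=\int_0^t\Big(\Gamma^\zeta_{t,\tau}*F(\tau)+\sum_\ell\pt_\ell\Gamma^\zeta_{t,\tau}*H_\ell(\tau)\Big)d\tau .
\end{equation}
By \eqref{ident}, equation \eqref{mild} reads $U=U_L+\cD^0\cN(U)$. All constants below are independent of $T$ and $\zeta$.

\begin{prop}[Free evolution]\label{prop:free}
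$\|U_L^\zeta\|_X\les\|U_0\|_{\cE}$.
\end{prop}

\begin{proof}
Lemma \ref{lem:kernel} also holds for $(K_t*f)(x+\gamma(t))$ when $K\in\cG$. For the bounds at fixed time this follows from $|\gamma(t)|\le\sqrt t$. For the $\cC^2$ and $\cM L^2$ bounds, combine Fubini's theorem with the mean value inequality
\[
|(K_t*f)(x+\gamma(t))|^2\les\int_{\{\eta\in\C^d:|\eta|<2\}}\big|\big(K(\cdot+\eta)\big)_t*f(x)\big|^2\,d\eta .
\]
The first formula for $a_L$ in \eqref{free} now gives $|a_L^\zeta(t)|_t\les\|a_0\|_{L^\infty}+\|m_0\|_{BMO^{-1}}$. The second bounds $t|a_L^\zeta(t)|_t$ and $\|a_L^\zeta\|_{\cM L^2}$ by $C\|(a_0,\phi_0)\|_{\cB}$. Since $V_0\in BMO^{-1}\cap\cB$, the formula for $V_L$ gives the remaining estimates.
\end{proof}

\begin{prop}[Duhamel term]\label{prop:duh}
Let $\Lambda=\|(F,H)\|_Y<\infty$. Then $W$ and $\N W$ are continuous for $t>0$, and
\begin{gather}
|W(t)|_t+\sqrt t\,|\N W(t)|_t\les\frac\Lambda{1+t},\label{point}\\
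W^{[2]}\les I_1\big(F^{[1]}+H^{[1]}\big)+\big(|x|^{1-d}\mathbf 1_{|x|\le1}\big)*H^{[2]} .\label{key}
\end{gather}
For $0<t_1\le\infty$ and real $\varphi\in C_c^\infty(\R^d)$,
\begin{equation}\label{energy}
\iint_{Q_{t_1}}|\N W|^2\varphi^2\les\iint_{Q_{t_1}}\Big(\frac{\Lambda|F|}{1+t}+|H|^2\Big)\varphi^2+\iint_{Q_{t_1}}|W|^2|\N\varphi|^2 .
\end{equation}
Inequality \eqref{key} also holds with all time norms taken over $(0,t_1)$. Finally, $\|\cD^\zeta(F,H)\|_X\les\Lambda$.
\end{prop}

\begin{proof}
By \eqref{gamma}, with $s=t-\tau$,
\[
|\N^n\Gamma^\zeta_{t,\tau}(y)|\les k_n(s,y):=s^{-\frac{d+n}2}\big(1+|y|/\sqrt s\big)^{-d-2}.
\]

\emph{Step 1: proof of \eqref{point}.} Let $W'$ be the part of \eqref{W} with $\tau<t/2$. Covering $\R^d$ by balls of radius $\sqrt t$, we find for $n\le2$
\[
t^{n/2}\|\N^nW'(t)\|_{L^\infty}\les\sup_xt^{-d/2}\int_0^t\!\!\int_{B(x,\sqrt t)}\big(|F|+t^{-1/2}|H|\big).
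\]
By the Cauchy--Schwarz inequality, the right side is $\les\|F\|_{\cC^1}+\|H\|_{\cC^2}$. By \eqref{morrey}, it is also $\les t^{-1}\|F\|_{\cB L^1}+t^{-3/2}\|H\|_{\cB L^1}$. Hence it is $\les\Lambda/(1+t)$.

For $t/2<\tau<t$ call the integrand $w_s$. The derivatives of $\Gamma^\zeta_{t,\tau}$ have mean zero, so for $n\le2$
\[
\|\N^nw_s\|_{L^\infty}\les s^{-\frac n2}\|F(\tau)\|_{L^\infty}+s^{-\frac n2-\frac14}[H(\tau)]\les\frac{\Lambda}{1+t}\,t^{-\frac34}s^{-\frac n2-\frac14}.
\]
Integration in $s$ with $n=0,1$ gives the supremum bounds. The H\"older bound for $\N W$ follows from the cases $n=1,2$ and
\[
\int_0^\infty\min\big(s^{-3/4},|y|s^{-5/4}\big)\,ds=C|y|^{1/2}.
\]
The integrals over $(0,t-\delta)$ are continuous in $(t,x)$, and the remainders are $O(\delta^{1/4})$ locally uniformly. This gives the continuity.

\emph{Step 2: proof of \eqref{key}.} By scaling,
\[
\|k_0(\cdot,y)\|_{L^2}=C|y|^{1-d},\quad\|k_1(\cdot,y)\|_{L^2}=C|y|^{-d},\quad\|k_1(\cdot,y)\|_{L^1}=C|y|^{1-d}.
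\]
Apply Minkowski's inequality in $y$ and Young's inequality in time. Use $L^2*L^1\subset L^2$ for $F$, and also for $H$ when $|y|>1$, where $|y|^{-d}\le|y|^{1-d}$. Use $L^1*L^2\subset L^2$ for $H$ when $|y|\le1$. This proves \eqref{key} on any interval $(0,t_1)$.

\emph{Step 3: proof of \eqref{energy}.} Suppose first that $(F,H)$ vanishes for $t<\delta$. Then $F$, $H$, $W$ and $\N W$ are bounded, and $W$ solves \eqref{tri} with $S=F+\sum\pt_\ell H_\ell$ and with $\pt_t$ replaced by $\pt_t-\gamma'\cdot\N$. Each component $w$ thus solves an equation
\[
\pt_tw-\alpha\Delta w=\gamma'\cdot\N w+f+\dv k,\qquad\operatorname{Re}\alpha>0,\quad w(0)=0 .
\]
Locally in time, $\varphi w\in L^2H^1$ and $\pt_t(\varphi w)\in L^2H^{-1}$. We may therefore test with $\bar w\varphi^2$. Taking real parts and using Young's inequality, we obtain
\begin{align*}
\frac d{dt}\int|w|^2\varphi^2+c\int|\N w|^2\varphi^2\le{}&C|\gamma'|^2\int|w|^2\varphi^2\\
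&+C\int\big(|f||w|+|k|^2\big)\varphi^2+C\int|w|^2|\N\varphi|^2 .
\end{align*}
Gronwall's lemma and \eqref{gamma} remove the first term on the right. For the components of $Z$ we have $|f|\le|F|$ and $|k|\les|H|$. For $z$ we have $f=0$ and $|k|\les|\N Z|$. For $a$ we have $f=0$ and $|k|\les|\N Z|+|\N z|$. Applying the estimate in this order and using \eqref{point} gives \eqref{energy}.

In general, apply this to $\mathbf 1_{t>\delta}(F,H)$. By Step 1, the corresponding $W_\delta$ and $\N W_\delta$ converge pointwise to $W$ and $\N W$, and they obey \eqref{point} uniformly. Use Fatou's lemma on the left and dominated convergence on the right.

\emph{Step 4: the bound in $X$.} Inequality \eqref{key}, Lemma \ref{lem:MV}(ii) and \eqref{CS} give $\|W\|_{\cM L^2}\les\Lambda$. By \eqref{point}, the last term of \eqref{energy} is $\les\Lambda^2\min(t_1,1)\|\N\varphi\|_{L^2}^2$. The choice $t_1=\infty$ gives $\|\N W\|_{\cM L^2}\les\Lambda$. The choice $t_1=R^2$, $\varphi=\chi((\cdot-x)/R)$ gives $\|\N W\|_{\cC^2}\les\Lambda$. For $(a,m)=\Pi W$ we have $|a|\le|W|$ and $|V|\les|\N W|$, which completes the proof.
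\end{proof}

\section{Existence of the global solution and analyticity}\label{sec:GWP}

\subsection{Existence of global solutions}

\begin{lem}\label{lem:non}
There is $r_0>0$ such that, for $\|U\|_X,\|U'\|_X\le r_0$,
\[
\|\cN(U)-\cN(U')\|_Y\les\big(\|U\|_X+\|U'\|_X\big)\|U-U'\|_X .
\]
\end{lem}

\begin{proof}
Since $(1+t)^{-2}$ is bounded and integrable, $\|a\|_{\cC^2}\les\|U\|_X$. Hence
\[
\sup_t\sqrt{t(1+t)}\,\|(a,V)(t)\|_{L^\infty}+\|(a,V)\|_{\cC^2}+\|(a,V)\|_{\cM L^2}\les\|U\|_X .
\]
Let $U_1,U_2\in X$. By the Cauchy--Schwarz inequality and \eqref{CS}, any $F$ with $|F|\le|(a_1,V_1)||(a_2,V_2)|$ satisfies $\|(F,0)\|_Y\les\|U_1\|_X\|U_2\|_X$.

For $H=fa_1V_2$ we have $\|(0,H)\|_Y\les\sup_t|f(t)|_t\,\|U_1\|_X\|U_2\|_X$. Here the H\"older bound uses the algebra property of $|\cdot|_t$. The $\cC^2$ and $\cM L^2$ bounds use the boundedness of $fa_1$, and the $\cB L^1$ bound uses \eqref{CS}.

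Finally, the power series of $q$ and $h$ give $|q(a)|_t+|h(a)|_t\les1$ and $|q(a)-q(a')|_t+|h(a)-h(a')|_t\les|a-a'|_t$ if $r_0$ is small. The lemma follows from \eqref{struct} by changing one factor at a time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GWP}: existence]
By Propositions \ref{prop:free} and \ref{prop:duh} and Lemma \ref{lem:non}, the map
\[
U\longmapsto U_L^\zeta+\cD^\zeta\cN(U)
\]
is a contraction of the ball $\|U\|_X\le r$, with constant $1/2$, if $r$ and then $\ve_0$ are small. These choices do not depend on $T$ or $\zeta$. The fixed point $U^\zeta$ is the limit of the Picard iterates $U_n^\zeta$ starting from $0$. It depends in a Lipschitz way on $U_0$, and
\begin{equation}\label{unif}
\|U_n^\zeta\|_X+\|U^\zeta\|_X\les\ve,\qquad\|U^\zeta-U_n^\zeta\|_X\les2^{-n}.
\end{equation}
For $\zeta=0$ we obtain the mild solution $U$. It is real because $G$ is real.

The Carleson bounds show that $(|F|+|H|)(1+|x|)^{-d-1}$ is integrable on each $Q_t$, $t<\infty$. Therefore $U$ solves \eqref{pert} in distributions, and the Duhamel term tends to $0$ in $\mathcal S'$ as $t\to0$.
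\end{proof}

\subsection{Analyticity of solutions}\label{sub:anal}

\begin{proof}[Proof of Theorem \ref{thm:GWP}: analyticity]
Suppose that $(F,H)$ is bounded in $Y$ and holomorphic in $\zeta$ at each point $(t,x)$. The integrals defining $W$ and $\N W$, restricted to $\delta<\tau<t-\delta$, are then holomorphic in $\zeta$. By Step 1 of Proposition \ref{prop:duh}, they are uniformly bounded and converge as $\delta\to0$. By Vitali's theorem, $W$ and $\N W$ are holomorphic in $\zeta$.

Induction and \eqref{unif} now show that $a^\zeta(t,x)$ and $V^\zeta(t,x)$ are holomorphic in $|\zeta|<1$. For real $\zeta$, a change of variables gives $U_n^\zeta(t,x)=U_n^0(t,x+\gamma(t))$ for every $n$. Consequently
\[
U^\zeta(T,x)=U(T,x+\sqrt T\zeta)\qquad(\zeta\in\R^d,\ |\zeta|<1).
\]
So $U(T)$ extends holomorphically to every complex ball of radius $\sqrt T$ with real center. The intersection of two such balls is convex and, if nonempty, meets $\R^d$ in an open set. The extensions therefore agree on overlaps. Cauchy's inequalities and \eqref{unif} give \eqref{anal} at the arbitrary time $T$. Smoothness in time follows from the equations.
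\end{proof}

\section{Time decay estimates}\label{sec:dec}

For $U\in X$ put $E(U;t_1)=\|(a,V)\|_{L^2(Q_{t_1})}$. This quantity propagates without any smallness assumption on it.

\begin{prop}\label{prop:L2}
Let $0<t_1\le\infty$ and $E(U_L^\zeta;t_1)<\infty$. Then $E(U^\zeta;t_1)\le2E(U_L^\zeta;t_1)$, and
\begin{equation}\label{V2}
\|V^\zeta-V_L^\zeta\|_{L^2(Q_{t_1})}^2\les\int_0^{t_1}\frac{\|(a^\zeta,V^\zeta)(t)\|_{L^2}^2}{1+t}\,dt .
\end{equation}
\end{prop}

\begin{proof}
Let $U$ be any element of $X$ with $\|U\|_X\les\ve_0$ and $E=E(U;t_1)<\infty$. Define $W$ by \eqref{W} with $(F,H)=\cN(U)$, and take all time norms over $(0,t_1)$. The function $f=(a,V)^{[2]}$ satisfies $\|f\|_{\cM}\les\ve_0$ and $\|f\|_{L^2}=E$. By \eqref{struct}, $F^{[1]}+H^{[1]}\les f^2$ and $H^{[2]}\les\ve_0f$. Hence \eqref{key} and \eqref{dual} give
\[
\|W\|_{L^2(Q_{t_1})}\les\ve_0E .
\]
We may thus take $\varphi=\chi(\cdot/R)$ in \eqref{energy} and let $R\to\infty$. Since $\Lambda\les\ve_0^2$ and $|H|\les\ve_0(1+t)^{-1}|V|$, we get
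\begin{equation}\label{gradW}
\|\N W\|_{L^2(Q_{t_1})}^2\les\ve_0^2\int_0^{t_1}\frac{\|(a,V)(t)\|_{L^2}^2}{1+t}\,dt\le\ve_0^2E^2 .
\end{equation}
The Picard iterates therefore satisfy $E(U_{n+1}^\zeta;t_1)\le E(U_L^\zeta;t_1)+C\ve_0E(U_n^\zeta;t_1)$. For $C\ve_0\le1/2$, Fatou's lemma gives the first claim. The second is \eqref{gradW} with $U=U^\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
For $K\in\cG$ we have $|e^{i\gamma(t)\cdot\xi}\wh K(\sqrt t\xi)|\les e^{-ct|\xi|^2}$. By \eqref{free} and Plancherel's theorem, $E(U_L^\zeta;\infty)\les D_0$. Proposition \ref{prop:L2} gives $E(U^\zeta;\infty)\les D_0$, and so $(F^\zeta,H^\zeta)=\cN(U^\zeta)$ satisfies
\begin{equation}\label{FL1}
\|(F^\zeta,H^\zeta)\|_{L^1(Q_\infty)}\les D_0^2 .
\end{equation}
Put $H_0^\zeta=F^\zeta$ and
\[
W_\ell^\zeta(t)=\int_0^t\Gamma^\zeta_{t,\tau}*H^\zeta_\ell(\tau)\,d\tau\qquad(0\le\ell\le d).
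\]
We omit the superscript when $\zeta=0$. As in Section \ref{sub:anal}, $W_\ell^\zeta(T,x)$ is holomorphic in $\zeta$ and equals $W_\ell(T,x+\sqrt T\zeta)$ for real $\zeta$. By \eqref{FL1}, $\|W_\ell^\zeta(T)\|_{L^1}\les D_0^2$. Apply Cauchy's formula in $\zeta$ and integrate in $x$. Since $T$ is arbitrary,
\begin{equation}\label{WL1}
\|\pt^\beta W_\ell(t)\|_{L^1}\le C^{|\beta|+1}\beta!\,t^{-|\beta|/2}D_0^2\qquad(t>0).
\end{equation}
We have
\begin{equation}\label{decomp}
U-U_L=\Pi W,\qquad W=W_0+\sum_{\ell=1}^d\pt_\ell W_\ell .
\end{equation}
This proves \eqref{dec1} for $p=1$. The inequality $\|f\|_{L^\infty}\le\|\pt_1\cdots\pt_df\|_{L^1}$, valid for $f\in W^{d,1}$, gives the case $p=\infty$, and interpolation gives the others. Summing the exponential series with the help of \eqref{WL1}, we obtain $|\wh W_\ell(t,\xi)|\les D_0^2e^{-c\sqrt t|\xi|}$. For $t\ge1$ this gives \eqref{dec2} with a smaller $c$.

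Now assume \eqref{L1}. Since $d\ge3$, we have $L^1\cap L^2\subset\dot H^{-1}$. The function $\phi=\Delta^{-1}\dv\dv\wt m_0$ lies in $L^2\cap\dot H^{-1}$. The difference $\phi-\phi_0$ is a harmonic polynomial whose heat extension tends to zero, so $\phi=\phi_0$. Hence $D_0<\infty$. Finally,
\begin{equation}\label{ULW}
U_L=\Pi\big(\Gamma_t*(\wt m_0,\alpha_+a_0,a_0)\big)
\end{equation}
by \eqref{ident}. The bounds for $U_L$ follow from Young's inequality and $\Gamma\in\cG$.
\end{proof}

\section{Asymptotic behavior of solutions}\label{sec:asym}

\subsection{The proof of Theorem \ref{thm:asym}}
The integral $\Sigma$ converges by \eqref{FL1}. By \eqref{ident} and \eqref{decomp}, $(r_a,r_m)=\Pi\mathcal R$ with $\mathcal R(t)=W(t)-\Gamma_t\Sigma$. Rescaling gives
\[
\|W_0(t)-\Gamma_t\Sigma\|_{L^1}\les\iint_{Q_\infty}|F(\tau,y)|\,\big\|\mathbf 1_{\tau<t}\,\Gamma_{1-\tau/t}(\cdot-y/\sqrt t)-\Gamma\big\|_{L^1}\,dy\,d\tau ,
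\]
which tends to $0$ by dominated convergence. By \eqref{WL1}, $\|\pt_\ell W_\ell(t)\|_{L^1}\to0$.

Therefore $\mathcal R^t(x):=t^{d/2}\mathcal R(t,\sqrt tx)$ tends to $0$ in $L^1$. By \eqref{WL1}, it is bounded in every $W^{n,1}$ for $t\ge1$. Interpolation shows that
\begin{equation}\label{Wn1}
\mathcal R^t\to0\quad\text{in }W^{n,1}\text{ for every }n .
\end{equation}
For $n$ large, $W^{n,1}\hr W^{|\beta|+1,p}$. Also $W^{n,1}\hr\fB^s_{p,1}$ when $0<s+d/p'<n$, because
\[
\|\dot\Delta_jf\|_{\wh L^p}\les2^{jd/p'}(1+2^j)^{-n}\|f\|_{W^{n,1}} .
\]
Recall that $r_a$ is a component of $\mathcal R$ and that $r_m$ is a linear combination of its first derivatives. Undoing the scaling gives both limits.

For $f\in L^1$, the rescaled function $t^{d/2}(\Gamma_t*f-\Gamma_t\int f)(\sqrt tx)$ equals
\[
\int\big(\Gamma(x-y/\sqrt t)-\Gamma(x)\big)f(y)\,dy ,
\]
which also satisfies \eqref{Wn1}. Together with \eqref{ULW}, this proves the last assertion. \qed

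\subsection{The proof of Theorem \ref{thm:self}}
We use the classical rescaling and compactness method. A comparable nonlinear profile for convection--diffusion equations appears in \cite{EZ}.

\emph{Step 1: uniqueness for \eqref{limit}.} Steps 1 and 2 of Proposition \ref{prop:duh}, with the kernel $G^0$ and $H=0$, and Lemma \ref{lem:MV}(ii) give
\[
\Big\|\int_0^tG^0(t-\tau)*f(\tau)\,d\tau\Big\|_*\les\sup_tt^2\|f(t)\|_{L^\infty}+\|f\|_{\cB L^1}.
\]
For $f=AA'$ the right side is $\les\|A\|_*\|A'\|_*$. So for any $b$, equation \eqref{limit} has at most one solution with $\|A\|_*\le C\ve_0$, provided $\ve_0$ is small.

\emph{Step 2: bounds.} Young's inequality gives $\|a_L(t)\|_{L^2}\les t^{-1/4}$. Since $V_0\in\dot H^{-1}$, we have $V_L\in L^2(Q_\infty)$. Proposition \ref{prop:L2} yields
\begin{equation}\label{growth}
E(U;t)^2\les1+\sqrt t .
\end{equation}
Summing over dyadic time intervals, we see that $\int_0^\infty(1+t)^{-1}\|(a,V)\|_{L^2}^2\,dt<\infty$. Then \eqref{V2} gives $V\in L^2(Q_\infty)$. Since $|a|\les(1+t)^{-1}$, \eqref{struct} shows that $\wt F:=F+c_Pa^2\Id$ belongs to $L^1(Q_\infty)$.

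Next, $\|\N m_L(t)\|_{L^\infty}\les t^{-2}$ for $t\ge1$ by Young's inequality. The same bound holds for $\N(m-m_L)$, by \eqref{point} and Cauchy's inequality in $\zeta$. With \eqref{anal} and $\pt_ta=-\dv m$, we obtain
\begin{equation}\label{equi}
t|a|+t^{3/2}|\N a|+t^2|\pt_ta|\les1\qquad(t\ge1).
\end{equation}

\emph{Step 3: passage to the limit.} Let $a_R(t,x)=R^2a(R^2t,Rx)$. The norm $\|\cdot\|_*$ is invariant under this scaling and under translations in $x$, so $\|a_R\|_*\le C\ve_0$. Put $\wt F_R=R^4\wt F(R^2t,Rx)$ and $H_R=R^3H(R^2t,Rx)$. The first component of \eqref{mild} becomes
\begin{equation}\label{resc}
\begin{aligned}
a_R(t)={}&(a_L)_R(t)-c_P\int_0^tG^0(t-\tau)*a_R^2\,d\tau\\
&+\int_0^tK_{t-\tau}*\Big(\wt F_R+\sum_\ell\pt_\ell H_{R,\ell}\Big)d\tau
\end{aligned}
\end{equation}
with a fixed $K\in\cG$. This identity holds in every dimension. For $d=3$, Step 2 gives
\[
\|\wt F_R\|_{L^1(Q_\infty)}\les R^{-1},\quad\|H_R\|_{L^1(Q_t)}\les R^{-2}+R^{-1}\sqrt t,\quad\|a_R\|_{L^2(Q_\delta)}^2\les R^{-1}+\sqrt\delta .
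\]
So the last term of \eqref{resc} tends to $0$ in $\mathcal S'$ as $R\to\infty$, uniformly under translations. For fixed $t$,
\[
(a_L)_R(t,x)=O(R^{-1})+\int G^{12}(t,x-y/R)m_0(y)\,dy\longrightarrow G^{12}(t,x)b
\]
uniformly in $x$.

Let $R_n\to\infty$, and let either $x_n=0$ for all $n$ or $|x_n|\to\infty$. By \eqref{equi}, a subsequence of $a_{R_n}(t,x+x_n)$ converges locally uniformly in $Q_\infty$ to some $A$. Fatou's lemma gives $\|A\|_*\le C\ve_0$ and $\|A\|_{L^2(Q_\delta)}^2\les\sqrt\delta$.

In the quadratic term of \eqref{resc}, the part $\delta<\tau<t$ converges by dominated convergence. The part $\tau<\delta<t/2$ is at most $C_t(R_n^{-1}+\sqrt\delta)$. Hence $A$ solves \eqref{limit} if $x_n=0$. If $|x_n|\to\infty$, it solves \eqref{limit} with $b=0$, and it vanishes by Step 1.

\emph{Step 4: conclusion.} By uniqueness, the whole family $a_R$ converges locally uniformly to the solution $A$ of \eqref{limit}, and $A$ is invariant under the scaling. In particular $A(1)\in L^2$. Since $A(1)$ is Lipschitz, it tends to zero at infinity. Step 3 also shows that $a_{R_n}(1,x_n)\to0$ whenever $R_n,|x_n|\to\infty$. Thus $a_R(1)\to A(1)$ uniformly on $\R^3$, which is the asserted limit.

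The differential equation for $A$ follows from \eqref{limit} and the definition of $g$. If $A=0$, then \eqref{limit} gives $b=0$. If $c_P\ne0$ and $A$ solves the linearized equation, then $A(t)^2$ is harmonic and integrable, so $A=0$. \qed

\section{Optimality of the assumptions}\label{sec:opt}

\subsection{The proof of Theorem \ref{thm:ill}}
The lacunary data below are modeled on those of Bourgain--Pavlovi\'c \cite{BP} and Yoneda \cite{Yo}. The reduction to the second iterate follows the principle of Bejenaru--Tao \cite{BT}.

Fix a real nonzero $\vartheta\in\mathcal S$ with $\wh\vartheta$ supported in $B(0,1)$. For $J\ge2$ set
\[
\theta_J=J^{-1/2}\,\vartheta\sum_{j=J+1}^{2J}\sin(2^jx_1),\qquad f_J=\pt_1\theta_J,\qquad v_J(t)=G^{11}(t)*f_J .
\]
The summands have disjoint Fourier supports. From the proof of Lemma \ref{lem:emb}, $\|f_J\|_{\cB}\les\|\theta_J\|_{\dot B^0_{d,2}}\les1$. Since $p>d$, or $p=d$ and $\sigma>2$,
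\begin{equation}\label{small}
\|f_J\|_{\fB^{d/p-2}_{p,\sigma}}\les J^{-1/2}\big\|(2^{j(d/p-1)})_{J<j\le2J}\big\|_{\ell^\sigma}\to0 .
\end{equation}

\emph{The quadratic term.} Plancherel's theorem gives
\begin{gather*}
\iint_{Q_\infty}v_J^2=C\|f_J\|_{\dot H^{-1}}^2\simeq1,\qquad\int_\delta^\infty\!\!\int v_J^2\les e^{-c\delta4^J},\\
\iint_{Q_\infty}|x|^2v_J^2\les\big\||\xi|^{-1}\wh\theta_J\big\|_{L^2}^2+\|\N\wh\theta_J\|_{L^2}^2\les1 .
\end{gather*}
The last bound uses $|\N_\xi\wh v_J|\les e^{-ct|\xi|^2}(|\wh\theta_J|+|\xi||\N\wh\theta_J|)$. Along a subsequence, the measures $v_J^2\,dt\,dx$ on $[0,1]\times\R^d$ therefore converge narrowly to $\delta_{t=0}\otimes\omega$, where $\omega$ is a finite nonzero positive measure.

The function $\Phi(\tau,x)=(e^\Delta G^0(1-\tau))(x)$ is bounded and continuous on $[0,1]\times\R^d$. The Fourier transform of $\Phi(0)*\omega$ is $e^{-|\xi|^2}g(|\xi|^2)\wh\omega(\xi)$, which is nonzero for small $\xi\ne0$. So there is $x_0$ such that, along the subsequence,
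\begin{equation}\label{c1}
\Big|\int_0^1\big(\Phi(\tau)*v_J(\tau)^2\big)(x_0)\,d\tau\Big|\longrightarrow c_1>0 .
\end{equation}

\emph{The data.} For $0<\eta<1$ let $a_0=\eta R^{-2}f_J(\cdot/R)$ and $m_0=0$. The norms of $\cB$ and $\fB^{d/p-2}_{p,\sigma}$ are invariant under this scaling, up to equivalence. For fixed $J$, the norms of $a_0$ in $L^\infty$ and $\fB^{d/p}_{p,1}$, and that of $\N a_0$ in $\cB$, tend to $0$ as $R\to\infty$. Thus, if $R=R_J$ is large enough, $\|U_0\|_{\cE}\les\eta$ uniformly in $J$, and $\|U_0\|_{\cX_{p,\sigma}}\to0$ by \eqref{small}.

For small $\eta$, Theorem \ref{thm:GWP} applies. Proposition \ref{prop:duh} and Lemma \ref{lem:non} give $\|U-U_L\|_X\les\eta^2$, and then
\[
\|U-U_L-\cD^0\cN(U_L)\|_X\les\eta^3 ,
\]
with a constant independent of $J$.

We have $(a_L)_R=\eta v_J$, $|a_L|\le C_JR^{-2}$ and $|V_L|\le C_JR^{-3}$. By \eqref{struct}, the terms $\wt F_R$ and $H_R$ formed from $U_L$ are bounded by $C_JR^{-2}$. Rescaling as in \eqref{resc}, we find
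\[
\Big\|a_R(1)-\eta v_J(1)+c_P\eta^2\int_0^1G^0(1-\tau)*v_J^2\,d\tau\Big\|_{L^\infty}\le C\eta^3+C_JR^{-2}.
\]
Enlarge $R_J$ so that $C_JR_J^{-2}\to0$. Note that $\|v_J(1)\|_{L^\infty}\to0$. Apply $e^\Delta$ and use \eqref{c1}. With $t_J=R_J^2$, along the subsequence,
\[
\liminf_{J\to\infty}\,t_J\|e^{t_J\Delta}a(t_J)\|_{L^\infty}\ge|c_P|c_1\eta^2-C\eta^3 .
\]
Fix $\eta$ so small that the right side is positive. The theorem follows because $t\|e^{t\Delta}f\|_{L^\infty}$ is at most $t\|f\|_{L^\infty}$, and is also at most
\[
Ct\sum_je^{-ct4^j}2^{jd/p}\|\dot\Delta_jf\|_{\wh L^p}\les\|f\|_{\fB^{d/p-2}_{p,\sigma}} .
\]
\qed

\subsection{The proof of Theorem \ref{thm:low}}
This is a virial version of the test function method \cite{MP}. Choose $t_0\ge1$ such that, for $t\ge t_0$,
\[
\|V(t)\|_{L^1}\les t^{-1/2},\qquad c_P^{-1}\big(P(\rho)-P(1)\big)\ge a^2/2 .
\]
Test the momentum equation on $(0,t)$, $t\ge t_0$, with a field $\Psi\in C_c^\infty(\R^d)$. Apart from the pressure, the terms of $F$ are $O(|V|^2)$, and $|H|\les|V|$. Hence
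\begin{align*}
\Big|\iint_{Q_t}\big(P(\rho)-P(1)\big)\dv\Psi\Big|\les{}&\|m(t)\|_{L^1}\|\Psi\|_{L^\infty}+\iint_{Q_t}|V||\N^2\Psi|\\
&+\big(\|\wt m_0\|_{L^1}+\|V\|_{L^2(Q_\infty)}^2\big)\|\N\Psi\|_{L^\infty}\\
\les{}&t^{-1/2}\|\Psi\|_{L^\infty}+\|\N^2\Psi\|_{L^2}+\sqrt t\,\|\N^2\Psi\|_{L^\infty}+\|\N\Psi\|_{L^\infty}.
\end{align*}
In the last step we split the time integral at $t_0$.

Since $P(\rho)-P(1)\in L^1(Q_t)$, a cutoff argument extends this inequality to $\Psi_R(x)=x(1+|x/R|^2)^{-1/2}$. For this field,
\[
|\Psi_R|\le R,\qquad|\N\Psi_R|\les1,\qquad|\N^2\Psi_R|\les R^{-1}(1+|x|/R)^{-2}.
\]
In particular $\|\N^2\Psi_R\|_{L^2}\les R^{d/2-1}$. With $t=R^2$, the right side of the inequality is bounded as $R\to\infty$, because $d\le2$. The contribution of $Q_{t_0}$ to the left side is bounded too. Moreover $\dv\Psi_R>0$, and $\dv\Psi_R\to d$ pointwise. Fatou's lemma gives
\begin{equation}\label{aL2}
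\int_{t_0}^\infty\|a(t)\|_{L^2}^2\,dt<\infty .
\end{equation}

Suppose that $M=\int a_0\,dx\neq0$. The continuity equation gives
\[
\Big|\int\big(a(t)-a_0\big)\chi(x/R)\,dx\Big|\les R^{d/2-1}\|m\|_{L^2((0,t_0)\times\{|x|\ge R\})}+\frac{\sqrt t}R .
\]
Take $R=L\sqrt t$ with $L$ large and fixed. Then $|\int a(t)\chi(x/R)\,dx|\ge|M|/2$ for all large $t$. By the Cauchy--Schwarz inequality, $\|a(t)\|_{L^2}^2\ge c\,t^{-d/2}$. This contradicts \eqref{aL2} for $d\le2$. \qed

\section{Appendix: Kernel estimates and embeddings}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
If $f=\dv b$, then $K_t*f=t^{-1/2}\sum_j(\pt_jK)_t*b_j$, and each $\pt_jK$ has mean zero. For $b\in BMO$, the functions $(\pt_jK)_t*b_j$ are bounded by $C\|b\|_{BMO}$. They also satisfy the Fefferman--Stein estimate \cite[Chapter IV]{St}
\[
\int_0^{R^2}\!\!\int_{B(x,R)}|(\pt_jK)_t*b_j|^2\,\frac{dy\,dt}t\les R^d\|b\|_{BMO}^2 .
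\]
This gives the first inequality. The H\"older seminorm is handled by applying the supremum bound to $\N K$.

For $f\in\cB$, Lemma \ref{lem:MV}(i) provides $b$ with $\|b\|_{\cM}\les\|f\|_{\cB}$. By \eqref{morrey}, the averages of $|b|$ over balls of radius $\sqrt t$ are $\les t^{-1/2}\|b\|_{\cM}$. Hence $t|K_t*f|_t\les\|f\|_{\cB}$. Finally, $(K_t*f)^{[2]}$ is bounded by the sum of the square functions
\[
\Big(\int_0^\infty|(\pt_jK)_t*b_j|^2\,\frac{dt}t\Big)^{1/2}.
\]
These are bounded on $L^2(w)$ for $w\in A_1\subset A_2$, with norm controlled by the Muckenhoupt constant of $w$ and finitely many Schwartz seminorms of $K$ \cite{Wi}. Lemma \ref{lem:MV}(iii) completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:emb}]
Let $p_1=\max(p,2)$. The H\"older and Hausdorff--Young inequalities give $\fB^{d/p-k}_{p,\sigma}\hr\dot B^{d/p_1-k}_{p_1,\sigma}$ for every $k$. As $d\ge3$, the pair $(p_1,\sigma)$ still satisfies \eqref{range}. So it suffices to treat Besov spaces.

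We have $\dot B^{d/p}_{p,1}\hr L^\infty$, and hence $\dot B^{d/p-1}_{p,1}\hr BMO^{-1}$. The distributions $a_0$ and $\phi_0=\Delta^{-1}\dv m_0$ belong to $\dot B^{d/p-2}_{p,\sigma}$. By interpolation, so do $\N a_0$ and $m_0$.

It remains to show that $\dot B^{d/p-2}_{p,\sigma}\hr\cB$. Write $f=\dv b$ with $b=\N\Delta^{-1}f\in\dot B^{d/p-1}_{p,\sigma}$. For $p<d$, real interpolation of Sobolev embeddings gives $\dot B^{d/p-1}_{p,\infty}\hr L^{d,\infty}$. For $p=d$ we have $\dot B^0_{d,2}\hr L^d$. In both cases,
\[
\|b\varphi\|_{L^2}\les\|b\|_{L^{d,\infty}}\|\varphi\|_{L^{2d/(d-2),2}}\les\|b\|_{L^{d,\infty}}\|\N\varphi\|_{L^2}.
\]
Thus $b\in\cM$ and $\|f\|_{\cB}\le2\|b\|_{\cM}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{An} S. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
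\bibitem{BT} I. Bejenaru, T. Tao, \emph{Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation}, J. Funct. Anal. 233 (2006), 228--259.
\bibitem{BP} J. Bourgain, N. Pavlovi\'c, \emph{Ill-posedness of the Navier--Stokes equations in a critical space in 3D}, J. Funct. Anal. 255 (2008), 2233--2247.
\bibitem{CDX} F. Charve, R. Danchin, J. Xu, \emph{Gevrey analyticity and decay for the compressible Navier--Stokes system with capillarity}, Indiana Univ. Math. J. 70 (2021), 1903--1944.
\bibitem{CK} N. Chikami, T. Kobayashi, \emph{Global well-posedness and time-decay estimates of the compressible Navier--Stokes--Korteweg system in critical Besov spaces}, J. Math. Fluid Mech. 21 (2019); arXiv:1812.10948.
\bibitem{DD} R. Danchin, B. Desjardins, \emph{Existence of solutions for compressible fluid models of Korteweg type}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001), 97--133.
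\bibitem{DS} J. E. Dunn, J. Serrin, \emph{On the thermomechanics of interstitial working}, Arch. Rational Mech. Anal. 88 (1985), 95--133.
\bibitem{EZ} M. Escobedo, E. Zuazua, \emph{Large time behavior for convection-diffusion equations in $\R^N$}, J. Funct. Anal. 100 (1991), 119--161.
\bibitem{FM} Y. Fujigaki, T. Miyakawa, \emph{Asymptotic profiles of nonstationary incompressible Navier--Stokes flows in the whole space}, SIAM J. Math. Anal. 33 (2001), 523--544.
\bibitem{Ha} B. Haspot, \emph{Strong solution for Korteweg system in $bmo^{-1}(\R^N)$ with initial density in $L^\infty$}, arXiv:1901.03139.
\bibitem{HLZ} X. Huang, M. Lei, H. Zhou, \emph{On the Cauchy problem for the multi-dimensional compressible Navier--Stokes--Korteweg system: Global strong solutions with arbitrarily large initial data}, arXiv:2604.23652.
\bibitem{HMZ} X. Huang, W. Meng, X. Zhang, \emph{Global regularity of the multi-dimensional compressible Navier--Stokes--Korteweg system with large initial data}, arXiv:2602.00455.
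\bibitem{KM} T. Kobayashi, M. Murata, \emph{The global well-posedness of the compressible fluid model of Korteweg type for the critical case}, Differential Integral Equations 34 (2021), 245--264.
\bibitem{KN} T. Kobayashi, R. Nakasato, \emph{Analyticity and asymptotic behavior of solutions to the compressible Navier--Stokes--Korteweg equations with the zero sound speed in scaling critical spaces}, arXiv:2506.01573.
\bibitem{KTs} T. Kobayashi, K. Tsuda, \emph{Global existence and time decay estimate of solutions to the compressible Navier--Stokes--Korteweg system under critical condition}, arXiv:1905.03542.
\bibitem{KL} H. Koch, T. Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. 16 (2012), 209--235.
\bibitem{KT} H. Koch, D. Tataru, \emph{Well-posedness for the Navier--Stokes equations}, Adv. Math. 157 (2001), 22--35.
\bibitem{LR} P. G. Lemari\'e-Rieusset, \emph{The Navier--Stokes Problem in the 21st Century}, CRC Press, 2016.
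\bibitem{MV1} V. G. Maz'ya, I. E. Verbitsky, \emph{Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers}, Ark. Mat. 33 (1995), 81--115.
\bibitem{MV2} V. G. Maz'ya, I. E. Verbitsky, \emph{The Schr\"odinger operator on the energy space: boundedness and compactness criteria}, Acta Math. 188 (2002), 263--302.
\bibitem{MP} E. Mitidieri, S. I. Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. 234 (2001).
\bibitem{PP} T. V. Phan, N. C. Phuc, \emph{Stationary Navier--Stokes equations with critically singular external forces: existence and stability results}, Adv. Math. 241 (2013), 137--161.
\bibitem{SX} Z. Song, J. Xu, \emph{Global existence and analyticity of $L^p$ solutions to the compressible fluid model of Korteweg type}, arXiv:2203.02256.
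\bibitem{SX2} Z. Song, J. Xu, \emph{Decay of higher order derivatives for $L^p$ solutions to the compressible fluid model of Korteweg type}, arXiv:2203.08358.
\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{Wi} M. Wilson, \emph{Weighted Littlewood--Paley Theory and Exponential-Square Integrability}, Lecture Notes in Math. 1924, Springer, 2008.
\bibitem{Yo} T. Yoneda, \emph{Ill-posedness of the 3D-Navier--Stokes equations in a generalized Besov space near $BMO^{-1}$}, J. Funct. Anal. 258 (2010), 3376--3387.
\end{thebibliography}

\end{document}
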